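\documentclass[10pt]{iopart}
\usepackage{iopams,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\em #1.}\ }{\hfill$\square$\par\medskip}

\begin{document}
\title{Multi-Dimensional Hermite Polynomials and Universal State Preparation with Logarithmically Many Detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photon counting on part of a Gaussian state heralds a multi-dimensional Hermite polynomial. Obtaining a generic state of a $D$-dimensional truncated Fock space exactly takes at least of order $\sqrt{D}$ detectors. We prove that $\log_2D+1$ detectors herald {\em every} such state with fidelity arbitrarily close to one, and that states of definite parity need no displacements. For large $D$ this is optimal to within one detector: $M$ detectors reach fidelity at most $2^M/D+o(1)$ on a typical state, however many photons they count. The saving is paid for in photons. For qubit registers we determine the optimal trade-off between $M$, the largest count $N$ and the infidelity $\epsilon$, which is $M^2\ln(ND/\epsilon)\approx D\ln(1/\epsilon)$ up to powers of $\ln D$.
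\end{abstract}

Consider a circuit of squeezers and beam-splitters in which some modes end on photon counters. Kok and Braunstein \cite{kok} showed that the state left in the other modes is described by a multi-dimensional Hermite polynomial, and pointed out that it is much harder to go from a state back to a circuit. Here we ask how many counters are needed before every state can be approached in this way.

In section \ref{circuit} we specify the circuits, state our results and compare them with earlier work. Section \ref{example} shows the mechanism in a small case. Section \ref{hp} treats Hermite polynomials of large degree and gives the construction, and section \ref{rec} derives the converse from their recursion relations. In section \ref{trade} we trade detectors against photons, and section \ref{imperfect} concerns imperfect detectors.

\section{The Optical Circuit}\label{circuit}

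We use the Bargmann representation, in which the Fock state $|r\rangle$ is the function $z^r/\sqrt{r!}$. There are $k$ outgoing modes with variables $z\in\mathbb{C}^k$ and $M$ detected modes with variables $t\in\mathbb{C}^M$. Before detection they are in a pure Gaussian state. If detector $j$ finds $n_j$ photons, the outgoing state is proportional to
\begin{equation}\label{F}
 F(z)=[t^n]\exp\left(\frac12z^TAz+a^Tz+t^TCz+\frac12t^TBt+b^Tt\right),
\end{equation}
where $[t^n]$ extracts the coefficient of $t_1^{n_1}\cdots t_M^{n_M}$, and $A$ and $B$ are complex symmetric matrices. This is a Gaussian times a multi-dimensional Hermite polynomial. The circuits without displacements, studied in Ref.~\cite{kok}, have $a=0$ and $b=0$.

Which parameters can be realised? The Gaussian in Eq.~(\ref{F}) is a physical state when the matrix of its quadratic part has norm less than one. All our constructions have $A=0$ and $a=0$. The substitution $t\to\zeta t$ then makes this norm as small as we like, while it only multiplies $F$ by a constant. So $B$, $b$ and $C$ are unrestricted. This freedom is well known \cite{su,hanamura,fiurasek26}.

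Our targets are the unit vectors of the space $W$ in which mode $i$ holds fewer than $D_i$ photons. We take each $D_i\geq2$ to be a power of two, rounding up if necessary, and write
\[
 D=\dim W=2^m,\qquad L=\sum_i(D_i-1).
\]
A single mode has $L=D-1$. A register of $k$ single-rail qubits has $D_i=2$ and $L=m=k$. The fidelity of $F$ with a target $\psi$ is $|\langle\psi|F\rangle|^2/\|F\|^2$, with the norm taken in the full Fock space. Throughout, $0<\epsilon\leq1/8$. The letters $c$ and $c'$ denote positive absolute constants, which may differ between statements.

\begin{theorem}\label{upper}
Let $N$ be even, with $\ln N\geq cDLm^2\ln(D/\epsilon)$. Every state in $W$ can be heralded with fidelity at least $1-\epsilon$ by $m+1$ detectors that each register $N$ photons. If the state has definite total photon-number parity, no displacements are needed, provided that for odd parity the first detector registers $N+1$ photons.
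\end{theorem}

\begin{theorem}\label{lower}
Let $\Phi_M(\psi)$ be the supremum of the fidelity with $\psi$ over all circuits with $M$ detectors and all counts $n$. If $\psi$ is a uniformly random unit vector of $W$, then with probability at least $1-1/D$, for all $M\leq m$,
\begin{equation}
 \sqrt{\Phi_M(\psi)}\leq\sqrt{\frac{2^M}{D}}+c\,\frac{m^{3/2}}{\sqrt D}.
\end{equation}
\end{theorem}

With $m-1$ detectors the typical fidelity is thus at most $1/2+o(1)$. For large $D$, the least number of detectors that can approach every state in $W$ is therefore $m$ or $m+1$. The counts in theorem \ref{upper} are enormous, and the next result shows that they have to be.

\begin{theorem}\label{tradeoff}
Let $W$ be a register of $k$ qubits and let $k+1\leq M\leq\sqrt D$. Let $N_*$ be the least $N\geq1$ such that every state in $W$ can be heralded with fidelity at least $1-\epsilon$ by $M$ detectors, none registering more than $N$ photons. Then
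\begin{equation}
 c'\frac{D}{M^2}\ln\frac1\epsilon\;\leq\;\ln\frac{N_*D}{\epsilon}\;\leq\;ck^6\frac{D}{M^2}\ln\frac1\epsilon .
\end{equation}
\end{theorem}

Universal heralding schemes are known for one mode \cite{fiurasek05}, with one photon subtraction per Fock level, and for several modes \cite{massar,aralov}. Su, Myers and Sabapathy \cite{su} counted parameters and conjectured that $M$ detectors control at most $M(M+3)/2$ coefficients of a single-mode state. The sharpest result we know of is due to Fern\'andez {\em et al} \cite{fernandez}. Without displacements, and up to a Gaussian unitary, a generic single-mode polynomial state of degree $d$ and definite parity is heralded exactly if and only if $\lfloor d/2\rfloor\leq M(M+1)/2$. Related work optimises the counts and success probabilities of given generators \cite{hanamura,fiurasek26}.

Theorem \ref{upper} shows that this square-root law fails as soon as any error is tolerated. For one mode with $D=1024$, the parameter count asks for 44 detectors, whereas 11 reach every fidelity below one. Theorem \ref{tradeoff} connects the two regimes: a square-root lower bound returns, up to a logarithm, when the counts are polynomial in $D$.

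\section{Example: Four Detectors}\label{example}

One detector that registers many photons can herald a superposition of two coherent states \cite{dakna,hanamura}. Four such detectors, weakly coupled by a real symmetric matrix $K$, give sixteen coherent states labelled by signs $s\in\{\pm1\}^4$. In the next section we find that the outgoing state is close to
\[
 \sum_s e^{-iN\sigma_s}e^{s^TCz},\qquad
 \sigma_s=s^TKs-\frac13\sum_js_j(Ks)_j^3+O(K^5).
\]
Since $\sigma_{-s}=\sigma_s$, there are seven relative phases. At first order the six off-diagonal couplings supply only the six phases proportional to $s_is_j$. The cubic term, however, contains
\[
 -2\,(K_{12}K_{13}K_{14}+\mbox{three similar terms})\,s_1s_2s_3s_4 .
\]
The pair phases matter only modulo $2\pi$. For large $N$, very many small matrices $K$ give the same pair phases, and we can choose among them to set the seventh phase as well.

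Now let the fourth row of $C$ vanish. The coherent states coincide in pairs, and each amplitude becomes a sum of two phase factors. We then control the moduli too. It remains to prove that this works for all $2^M$ phases of $M$ detectors.

\section{The Hermite Polynomials at Large Degree}\label{hp}

The {\em couplings} are the entries of a real symmetric $M\times M$ matrix $K$ and of a real vector $h$. We measure their size by $\rho=\max_j(|h_j|+\sum_l|K_{jl}|)$ and assume that $\rho\leq1/4$. Put
\begin{equation}\label{cayley}
 B=\frac{1-iK}{1+iK},\qquad b=-2i(1+iK)^{-1}h,\qquad q(t)=\frac12t^TBt+b^Tt .
\end{equation}
Our circuit has the parameters $NB$ and $Nb$, with $N$ even. It has no displacement when $h=0$. The purpose of this choice is the identity
\begin{equation}\label{plane}
 Bt+b=t^*\qquad\mbox{for } t=x+i(Kx+h),\ x\in\mathbb{R}^M .
\end{equation}

This real plane meets the torus $|t_1|=\cdots=|t_M|=1$ where
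\begin{equation}\label{fix}
 x_j=s_j\sqrt{1-p_j^2},\qquad p=Kx+h,\qquad s\in\{\pm1\}^M .
\end{equation}
Even for complex couplings with $\rho\leq1/4$, the right-hand side is a contraction of the polydisc $|x_j|\leq2$. Each $s$ therefore gives one solution, holomorphic in the couplings. For real couplings it is real, with $|p_j|\leq\rho$.

Divide the torus into $2^M$ cells $t_j=s_je^{i\vartheta_j}$, $|\vartheta_j|\leq\pi/2$. The solution in cell $s$ has $\vartheta^s_j=s_j\arcsin p_j$, and we define its phase by
\begin{equation}\label{sigma}
 \sigma_s=h^Tx+\sum_js_j\arcsin p_j .
\end{equation}
From $d\vartheta^s_j=x_j\,dp_j-p_j\,dx_j$ and the symmetry of $K$ we obtain
\begin{equation}\label{dsigma}
 d\sigma_s=x^T(dK)\,x+2x^Tdh .
\end{equation}

Let $S_0=M/2+h^T(1+iK)^{-1}h$, and define a complex measure on each cell by
\[
 d\mu=(N/\pi)^{M/2}e^{NS(\vartheta)}d\vartheta,\qquad S(\vartheta)=q(t)-S_0-i\sum_j\vartheta_j .
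\]
As $N$ is even, Cauchy's formula gives
\begin{equation}\label{cauchy}
 [t_1^N\cdots t_M^N]\,e^{Nq(t)}g(t)\propto\int g\,d\mu ,
\end{equation}
with a non-zero factor independent of $g$. Saddle-point evaluations of Fock amplitudes are familiar; see, e.g., Ref.~\cite{shchesnovich}. Here we need all $2^M$ saddles to carry the same weight.

\begin{lemma}\label{saddle}
Suppose that $\rho\leq\eta\leq(2M)^{-c}$, with $c$ large enough, and that $N\geq\eta^{-3}$. Let $U_s$ be the Euclidean ball $|\vartheta-\vartheta^s|\leq\eta$ in cell $s$. Then $|t_j-s_j|\leq3\eta$ on $U_s$, and
\[
 \mu(U_s)=e^{-iN\sigma_s}+O(M\eta),\qquad|\mu|(U_s)\leq2 .
\]
The total variation of $\mu$ outside these balls is at most $\eta$.
\end{lemma}

\begin{pf}
The first claim follows from $|\vartheta^s_j|\leq\arcsin\rho$. Write a point of the torus as $t=t_0+iy$, with $y$ real and $t_0=x+i(Kx+h)$ on the plane. Equations (\ref{cayley}) and (\ref{plane}) give
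\[
 q(t)=\frac12|t_0|^2+h^T(1+iK)^{-1}h-ih^Tx+iy^Tt_0^*-\frac12y^TBy .
\]
In particular $S(\vartheta^s)=-i\sigma_s$. Since $|t|^2=M$ and $1+{\rm Re}\,B=2(1+K^2)^{-1}$, we also have
\[
 {\rm Re}\,S=-y^T(1+K^2)^{-1}y\leq-\frac{16}{17}|y|^2 .
\]
Let $u=\vartheta-\vartheta^s$. Because $|\vartheta_j^s|\leq\arcsin(1/4)$, we have $|\sin\vartheta_j-\sin\vartheta^s_j|\geq|u_j|/2$ throughout the cell. The vector $y={\rm Im}\,t-K\,{\rm Re}\,t-h$ vanishes at $u=0$, and $\|K\|\leq1/4$, so $|y|\geq|u|/4$. Hence ${\rm Re}\,S\leq-|u|^2/17$. The variation outside the balls is then at most $(4\pi N)^{M/2}\exp(-N^{1/3}/17)$. This is below $1/N\leq\eta$, since $N\geq(2M)^{3c}$.

The gradient $\partial_jS=it_j(Bt+b)_j-i$ vanishes at $\vartheta^s$ by Eq.~(\ref{plane}). The Hessian has entries $-t_jB_{jl}t_l-\delta_{jl}t_j(Bt+b)_j$. The absolute row sums of $B-1$ and the entries of $b$ are $O(\rho)$, so on $U_s$ the Hessian is $-2+O(\eta)$ in operator norm. Thus $S=-i\sigma_s-|u|^2+r(u)$, where $|r(u)|\leq\lambda|u|^2$ and $\lambda=O(\eta)$. Dropping $r$ changes $\mu$ on $U_s$ by at most
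\[
 (N/\pi)^{M/2}\int\left(e^{-(1-\lambda)N|u|^2}-e^{-N|u|^2}\right)du=(1-\lambda)^{-M/2}-1
\]
in total variation, and this is $O(M\eta)$. The remaining normalised Gaussian has mass at most $2^{M/2}e^{-N\eta^2/2}\leq\eta$ outside the ball.
\end{pf}

Next we show that the phases obey no linear relation. We need three settings, each with a set of allowed couplings and a set $\Sigma$ of sign vectors.
\begin{itemize}
\item[(a)] All couplings are allowed, and $\Sigma=\{\pm1\}^M$.
\item[(b)] Only $K$ is allowed, and $\Sigma=\{s:s_1=1\}$.
\item[(c)] The indices form two halves, each consisting of a {\em hub}, a {\em spare} and $\ell$ data indices. Only entries of $K$ between the halves are allowed. In $\Sigma$ the hubs and spares have sign $+1$ and the data signs are free.
\end{itemize}

\begin{lemma}\label{indep}
In each setting, if $(\nu_s)_{s\in\Sigma}$ is not zero, then $\sum_s\nu_s\sigma_s$ has a non-zero Taylor term of degree between $1$ and $M$ in the allowed couplings.
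\end{lemma}

\begin{pf}
Write $s_J=\prod_{j\in J}s_j$. The functions on $\Sigma$ are spanned by all the $s_J$ in (a), by those with $|J|$ even in (b), and by those with $J$ a set of data indices in (c). It suffices to exhibit, for each such $J$, a Taylor coefficient of $\sigma_s$ that is a non-zero multiple of $s_J$.

Take an index $i$ and a set $I$ of even size not containing it. Switch on only the couplings $K_{ij}=\kappa_j$, $j\in I$, which form a star. By Eq.~(\ref{fix}), $x_j-s_j$ is divisible by $\kappa_j^2$ for $j\in I$. Up to terms containing such a square,
\[
 x_i=s_i\Big[1-\Big(\sum_{j\in I}\kappa_js_j\Big)^2\Big]^{1/2}.
\]
No even derivative of $\sqrt{1-u^2}$ vanishes at zero. The coefficient of $\prod_{j\in I}\kappa_j$ in $x_i$ is therefore a non-zero multiple of $s_is_I$.

Now use Eq.~(\ref{dsigma}). For odd $|J|$, take $\partial\sigma_s/\partial h_i=2x_i$ with $J=I\cup\{i\}$. For even $|J|\geq2$, take $\partial\sigma_s/\partial K_{il}=2x_ix_l$ with $J=I\cup\{i,l\}$, where $l$ is uncoupled and $x_l=s_l$. For empty $J$, take $\partial\sigma_s/\partial K_{11}=1$ at zero coupling. This settles (a) and (b).

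In (c), let $i$ and $l$ be the hubs. Make the part of $J$ in each half even by adding the spare if necessary, and attach it to the opposite hub. The two stars are disjoint, so $2x_ix_l$ has the required coefficient. All the degrees used are at most $M$.
\end{pf}

Independence lets a single parameter wind densely around the torus of phases. Yarotsky used this principle to build universal neural networks of fixed size \cite{yarotsky}. We need a quantitative form, for which we adapt the positive-kernel proof of Kronecker's theorem \cite{bohr}.

\begin{lemma}\label{phases}
Let $0<\eta\leq1/2$ and $\ln N\geq cM^22^M(M+\ln\eta^{-1})$. In each setting, and for any real numbers $\varphi_s$, there are allowed couplings with $\rho\leq\eta$ such that $|e^{-iN\sigma_s}-e^{i\varphi_s}|\leq\eta$ for all $s\in\Sigma$.
\end{lemma}

\begin{pf}
Put $H=\lceil4^{M+4}\eta^{-4}\rceil$ and $Z=(2H+1)^{2^M}$. There are fewer than $Z$ non-zero integer vectors $\nu$ with all $|\nu_s|\leq H$. For each of them, take the lowest non-zero homogeneous part of $\sum\nu_s\sigma_s$. By lemma \ref{indep} the product of these parts is a non-zero polynomial of degree at most $MZ$. It is therefore non-zero at some vector $v$ of allowed couplings with entries in $\{0,\ldots,MZ\}$.

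Use the couplings $\xi v$, and set $f(\xi)=\sum\nu_s\sigma_s(\xi v)$ for one of these $\nu$. By Eq.~(\ref{dsigma}), $f'$ is holomorphic for $|\xi|<R=1/(8M^2Z)$, where it is bounded by $\Lambda=2^{M+3}HM^3Z$. Its first non-zero Taylor coefficient has order $r\leq M-1$. The series of $\sqrt{1-4u}$ has integer coefficients, so iteration of Eq.~(\ref{fix}) shows that $x(2K,2h)$ has integer coefficients too. The leading coefficient of $f'$ thus has modulus at least $2^{-r}$.

Let $\xi_0=R^M/(2^{M+3}\Lambda)$ and $\xi\in[\xi_0,2\xi_0]$. Then $\rho\leq1/\Lambda\leq\eta$. By Cauchy's estimates, the higher terms of $f'$ sum to at most $2\Lambda(\xi/R)^{r+1}\leq2^{-M-1}\xi^r$, and $|f''|\leq2\Lambda/R$. Hence $|f'|\geq\delta=2^{-M-1}\xi_0^M$. Integration by parts gives
\begin{equation}\label{weyl}
 \left|\frac1{\xi_0}\int_{\xi_0}^{2\xi_0}e^{iNf}d\xi\right|
 \leq\frac1N\left(\frac2{\delta\xi_0}+\frac{2\Lambda}{R\delta^2}\right)
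 \leq\frac{Z^{O(M^2)}}{N}\leq\frac1{2Z},
\end{equation}
where the last step is the hypothesis on $N$.

Now consider $\Psi(\xi)=\prod_{s\in\Sigma}\cos^{2H}[(N\sigma_s+\varphi_s)/2]$. As a trigonometric polynomial in the angles $N\sigma_s+\varphi_s$, it has frequencies $|\nu_s|\leq H$ and non-negative coefficients that sum to one. Its constant term is at least $1/Z$. By Eq.~(\ref{weyl}) its mean is at least $1/(2Z)$, so for some $\xi$ every factor is at least $1/(2Z)$.

For $|\theta|\leq\pi$ we have $\cos^{2H}(\theta/2)\leq e^{-H\theta^2/4}$. Each angle, reduced modulo $2\pi$, therefore satisfies $\theta^2\leq4\ln(2Z)/H$. Since $\ln(2Z)\leq2^{M+1}\sqrt H$, this is at most $\eta^2$.
\end{pf}

The last step expands the target in coherent states on a line, an idea that goes back to Janszky {\em et al} \cite{janszky}.

\begin{pf}[Proof of theorem \ref{upper}]
We first approximate any function
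\begin{equation}\label{cats}
 E(z)=\sum_{s\in\{\pm1\}^m}\gamma_s\exp\Big(\sum_{j=1}^ms_jw_j^Tz\Big),\qquad w_j\in\mathbb{C}^k,\quad|\gamma_s|\leq\Gamma .
\end{equation}
Take $M=m+1$ and $g(t)=\exp(\sum_{j\leq m}t_jw_j^Tz)$, so that Eq.~(\ref{cauchy}) is a heralded state. Choose phases with $\gamma_s=\Gamma(e^{i\varphi_{(s,+)}}+e^{i\varphi_{(s,-)}})$. As a function from the torus to Fock space, $g$ is bounded and Lipschitz. Lemmas \ref{saddle} and \ref{phases}(a) give
\begin{equation}\label{err}
 \Big\|\,\Gamma\int g\,d\mu-E\,\Big\|=O(\Gamma2^MM\eta).
\end{equation}
The constant depends only on $\sum_j|w_j|$, and is absolute if this sum is at most one.

For $h=0$ we have $\sigma_{-s}=\sigma_s$. If $\gamma_{-s}=\gamma_s$, setting (b) therefore gives Eq.~(\ref{err}) without displacements. If $\gamma_{-s}=-\gamma_s$, we choose the phases for the even coefficients $s_1\gamma_s$ and count $N+1$ photons in the first detector. This replaces $g$ by $g/t_1$, which restores the factor $s_1$.

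For each mode $i$, take the $\log_2D_i$ forms $w_j^Tz=\tau z_i,2\tau z_i,\ldots,(D_i/2)\tau z_i$. Their signed sums are the odd multiples of $\tau z_i$ from $-(D_i-1)\tau z_i$ to $(D_i-1)\tau z_i$. The substitution
\[
 z_i^r\;\to\;\tau^{-r}\sinh^r(\tau z_i)\cosh^{D_i-1-r}(\tau z_i),\qquad 0\leq r<D_i,
\]
thus turns the target $\psi$ into a function $E$ of the form (\ref{cats}), with $\Gamma=\sqrt D\,\tau^{-L}$. It preserves parity.

The substitution multiplies $z_i^r$ by a series that starts with one and whose coefficients are bounded by those of $e^{D\tau z_i}$. Also $\|z_i^{r+j}\|\leq\sqrt{j!}\,D^{j/2}\|z_i^r\|$. The relative error for one mode is therefore at most $\sum_{j\geq1}(\tau D^{3/2})^j$. Take $\tau=\epsilon/(16kD^2)$. Multiplying over the modes and summing over the $D$ basis vectors gives $\|E-\psi\|\leq4k\tau D^2=\epsilon/4$.

Finally, $\sum_j|w_j|=\tau L\leq1$, and $\eta=(\epsilon/D)^{cL}$ makes the error (\ref{err}) at most $\epsilon/4$. The heralded vector is then within $\epsilon/2$ of $\psi$, so its fidelity exceeds $1-\epsilon$. The conditions of lemmas \ref{saddle} and \ref{phases} follow from the stated bound on $N$.
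\end{pf}

In setting (a), only the real number $\xi$ depends on the target. The rest of the design is fixed by $W$ and $\epsilon$.

Equation (\ref{cats}) also shows that {\em $k+d$ detectors can approach every state of at most $d$ photons in $k$ modes}. Take $k+d-1$ linear forms $y_j(z)$, any $k$ of them independent, and put $w_j^Tz=\tau y_j$. Each product $\prod_{j\in J}y_j$ is the limit of $\prod_{j\in J}\tau^{-1}\sinh(\tau y_j)\prod_{j\notin J}\cosh(\tau y_j)$ as $\tau\to0$. If $|J|<d$, the forms outside $J$ span all linear forms. By induction on the degree, these products span all polynomials of degree at most $d$.

\section{The Recursion Relations}\label{rec}

Could another circuit do much better? We now show that, for all parameters and all counts, the recursion relations leave only $2^M$ independent quantities. A system of the same rank occurs for Gaussian orthant integrals \cite{koyama}.

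In this section $B$ and $b$ are arbitrary. Let $\Pi$ be the projector onto $W$, and let $\theta=(A,a,B,b,C,n)$, regarded as a vector of $O((k+M)^2)$ complex variables.

\begin{lemma}\label{rank}
There is a $D\times2^M$ matrix $T(\theta)$, whose entries are polynomials of degree at most $L(4^M+2)$, such that every $\Pi F$ is a limit of vectors in the ranges of the matrices $T(\theta)$.
\end{lemma}

\begin{pf}
For a polynomial $P$ write $\langle P\rangle=[t^n]P(t)\exp(\frac12t^TBt+b^Tt)$. The operator $t_j\partial_j$ multiplies the coefficient of $t^n$ by $n_j$, so
\begin{equation}\label{recursion}
 \langle t_j(Bt)_jP\rangle=\langle(n_j-b_jt_j-t_j\partial_j)P\rangle .
\end{equation}
For each monomial $t^\alpha$ that is not square-free, choose $j$ with $\alpha_j\geq2$ and replace one factor $t_j^2$ by $t_j(Bt)_j$. Leave the square-free monomials $t_J$ unchanged. This defines a degree-preserving linear map on the polynomials of degree at most $M+1$, a space of dimension at most $4^M$. The map is the identity for $B=1$. Its determinant $\Delta(B)$ is therefore a non-zero polynomial of degree at most $4^M$.

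For $|\alpha|\leq M+1$, Cramer's rule expresses $\Delta t^\alpha$ through square-free monomials and terms $t_j(Bt)_jP$ of degree $|\alpha|$. The coefficients have degree at most $4^M$ in $B$. In degree $M+1$ there are no square-free monomials, so multiplication by monomials extends this expression to all higher degrees. Equation (\ref{recursion}) lowers the degree in $t$ of every term $t_j(Bt)_jP$. By induction,
\[
 \Delta^{|\alpha|}\langle t^\alpha\rangle=\sum_JP_{\alpha J}(B,b,n)\langle t_J\rangle,\qquad\deg P_{\alpha J}\leq|\alpha|(4^M+1).
\]
By Eq.~(\ref{F}), each component of $\Pi F$ is a combination of the $\langle t^\alpha\rangle$ with $|\alpha|\leq L$, with coefficients of degree at most $L$ in $(A,a,C)$. Hence $\Delta^L\Pi F$ is a matrix $T(\theta)$ of the stated kind applied to the vector $(\langle t_J\rangle)_J$. The case $\Delta(B)=0$ follows by continuity in $B$.
\end{pf}

The degree of $T$ does not depend on the counts, and this limits the number of essentially different ranges. We use Warren's bound \cite{warren} in the form given in Ref.~\cite{goldberg}: $\mathcal{P}$ real polynomials of degree at most $\mathcal{D}$ in $\mathcal{V}\leq\mathcal{P}$ variables take at most $(8e\mathcal{D}\mathcal{P}/\mathcal{V})^{\mathcal{V}}$ sign patterns, zero signs included. By repeating polynomials, the bound $(8e\mathcal{D}\mathcal{P})^{\mathcal{V}}$ holds for all $\mathcal{P}$.

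\begin{lemma}\label{net}
Let $T$ be a $D\times r$ matrix of polynomials of degree at most $d$ in $p$ complex variables, and let $0<\beta<1$. There are $(Dd/\beta)^{O(p)}$ subspaces of dimension at most $r$ such that every unit vector in the range of any $T(\theta)$, and every limit of such vectors, lies within $\beta$ of one of them.
\end{lemma}

\begin{pf}
Choose independent columns $T'$ at a point where $T$ has maximal rank. On the dense set where $\det(T'^\dagger T')>0$, the projector onto the range of $T$ is $T'(T'^\dagger T')^{-1}T'^\dagger$. The real and imaginary parts of its entries are ratios of polynomials of degree at most $2Dd$ in $2p$ real variables, with this determinant as denominator.

Compare each part with every point of a grid of spacing at most $\beta/(2D)$ covering $[-1,1]$. The comparisons are the signs of $O(D^3/\beta)$ polynomials. Two projectors with the same signs differ by at most $\beta$ in operator norm. Keep one subspace for each sign pattern. The remaining $\theta$ and the limits are covered because the $\beta$-neighbourhood of finitely many subspaces is closed.
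\end{pf}

\begin{pf}[Proof of theorem \ref{lower}]
For a target in $W$, replacing $F$ by $\Pi F$ cannot lower the fidelity, and we may ignore the case $\Pi F=0$. Apply lemmas \ref{rank} and \ref{net} with $\beta=1/D$. Since $k,M\leq m$ and $L\leq D$, we obtain $e^{O(m^3)}$ projectors $P$ of rank at most $2^M$ such that
\[
 \sqrt{\Phi_M(\psi)}\leq\max_P\|P\psi\|+1/D .
\]
The function $\|P\psi\|$ is 1-Lipschitz and has mean at most $\sqrt{2^M/D}$. A 1-Lipschitz function on the unit sphere of $\mathbb{C}^D$ exceeds its mean by $u$ with probability at most $e^{-(D-1)u^2}$ \cite{ledoux}. Take $u=cm^{3/2}/\sqrt D$ and sum over $P$ and $M$.
\end{pf}

The leading term is sharp to within a factor of two in fidelity. For $M\geq2$, theorem \ref{upper} applied to a subspace of dimension $2^{M-1}$ shows that the mean of $\Phi_M$ is at least $2^{M-1}/D$.

\section{Detectors versus Photons}\label{trade}

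\begin{pf}[Proof of the lower bound in theorem \ref{tradeoff}]
There are $(N_*+1)^M$ patterns $n$. For each of them, $\Pi F$ is a polynomial of degree at most $MN_*+L$ in $O(M^2)$ parameters. Apply lemma \ref{net} with $r=1$ and $\beta=\sqrt\epsilon$. Every target then lies within $2\sqrt\epsilon$ of one of $(N_*D/\epsilon)^{O(M^2)}$ complex lines. The unit vectors within this distance of a given line have measure $(4\epsilon)^{D-1}$. Hence
\[
 (D-1)\ln\frac1{4\epsilon}\leq O(M^2)\ln\frac{N_*D}{\epsilon},
\]
which is the claim, since $\epsilon\leq1/8$.
\end{pf}

This argument holds for every $W$. To match it for qubits, we split the detectors into groups and store a block of amplitudes in the couplings of each pair of groups. A small postselected circuit reads out the blocks. We describe that circuit first.

Say that a polynomial $P(y)$ has {\em cost} at most $r$ if $P(y)=[u^n]e^{Q(y,u)}$, where $u\in\mathbb{C}^r$, $Q$ has degree at most two, and every term of $Q$ contains some $u_j$. An affine form $\lambda(y)=[u]e^{u\lambda(y)}$ has cost one. Costs add under multiplication, and extracting a coefficient of one variable adds one.

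Every polynomial has finite cost, by an identity of Aralov {\em et al} \cite{aralov}. Write it as a sum of powers of affine forms; then
\[
 \sum_{i=1}^r\lambda_i^d=[u^{d(r-1)}]\prod_{i=1}^r\prod_{\omega^d=-1}(u-\omega\lambda_i).
\]
Also, if $P=P_{00}+P_{10}y+P_{01}y'+P_{11}yy'$, then $[yy']e^{yy'}P=P_{00}+P_{11}$. Two binary indices can thus be identified and summed over at an extra cost of two.

Now take a Boolean circuit that reads $s\in\{\pm1\}^{M_0}$, tests whether $s$ belongs to a set $\mathcal{A}$, and computes a label $\alpha(s)\in\{0,1\}^k$. Represent input $j$ by $(1+t_j)/2+y(1-t_j)/2$, and each gate, fan-out included, by the sum of the monomials in its truth table. End the accepting wire on $y$ and unused wires on $1+y$. Join the internal wires as above, and name the output variables $z_i$. The result is
\begin{equation}\label{readout}
 g(t)=\sum_{s\in\mathcal{A}}z^{\alpha(s)}e_s(t),\qquad e_s(t)=\prod_{j=1}^{M_0}\frac{1+s_jt_j}{2}.
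\end{equation}
Only finitely many elementary polynomials are involved. The cost of $g$ is therefore proportional to the size of the circuit, and the extra detectors register $O(1)$ photons each. With this $g$, Eq.~(\ref{cauchy}) is again a heralded state with $A=0$ and $a=0$.

\begin{pf}[Proof of the upper bound in theorem \ref{tradeoff}]
Let $G\leq\sqrt D$ be a power of two, and choose $\ell$ so that $G^24^\ell$ is $2D$ or $4D$. Take $G$ left groups and $G$ right groups. Each has a hub, a spare and $\ell$ data sites, and each site holds two {\em twin} detectors. This makes $M_0=4G(\ell+2)$ detectors. To every pair of a left and a right group assign a matrix $K'$ as in setting (c). Couple each twin of site $i$ to each twin of site $j$ in the other group with strength $K'_{ij}/2$, and put $h=0$.

Call a group {\em idle} if all its sites have the twin signs $(+,-)$. Call it {\em active} if all its twins agree and its hub and spare have sign $+1$. Let $\mathcal{A}$ consist of the sign vectors with one active group on each side and all other groups idle. Such a vector is described by the two group addresses and $2\ell$ data bits. Let $\alpha(s)$ be the first $k$ bits of this description, so that every label occurs twice or every label occurs four times.

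Testing one group takes $O(\ell)$ gates. Checking that exactly one group per side is active takes $O(G)$ gates, and so does each output bit. Together with the read-out (\ref{readout}), the scheme thus uses at most $c_1Gk$ detectors, for an absolute constant $c_1\geq1$.

Twins have equal rows of $K$, and hence equal $p_j$. In an idle group their contributions cancel exactly, both in $Kx$ and in Eq.~(\ref{sigma}). For $s\in\mathcal{A}$, Eq.~(\ref{fix}) on the two active groups therefore reduces to the same equation for their matrix $K'$, and $\sigma_s$ is twice the corresponding phase. In particular, it depends on no other block.

Write each amplitude of the target as a sum of two or four phase factors $e^{i\varphi_s}$, one for each $s$ with that label. Apply lemma \ref{phases}(c) to each block separately, with $2\ell+4$ indices, count $2N$ and accuracy $\eta/G$. The full matrix $K$ has $\rho\leq\eta$, and all the phases in $\mathcal{A}$ are correct to within $\eta$.

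On the torus $|e_s|\leq1$. On $U_s$ we have $e_s=1+O(M_0\eta)$. On $U_{s'}$ we have $|e_s|\leq(2\eta)^j$, where $j$ is the number of places in which $s$ and $s'$ differ. These last bounds sum to $(1+2\eta)^{M_0}-1$ over $s'\neq s$. Lemma \ref{saddle} now gives
\[
 \int e_s\,d\mu=e^{i\varphi_s}+O(M_0\eta),\qquad s\in\mathcal{A}.
\]
The heralded vector $\int g\,d\mu$ is within $O(DM_0\eta)$ of the target, so $\eta=(\epsilon/D)^c$ suffices. The conditions on $N$ can then be met with $\ln N=O(k^2DG^{-2}\ln(D/\epsilon))$.

If $M\geq c_1k$, take the largest $G$ with $c_1Gk\leq M$. This gives $\ln N=O(k^4DM^{-2}\ln(D/\epsilon))$. If $k+1\leq M<c_1k$, theorem \ref{upper} gives $\ln N=O(k^5DM^{-2}\ln(D/\epsilon))$. Unused detectors watch the vacuum. Since $\ln(D/\epsilon)=O(k\ln\epsilon^{-1})$ and $M^2\leq D$, the claim follows.
\end{pf}

\section{Imperfect Detectors}\label{imperfect}

Theorem \ref{lower} does not depend on ideal equipment. Losses, dark counts and limited resolution give measurement operators that are diagonal in the photon number, and these can be refined into number projectors. Gaussian noise can be purified with extra modes. Heterodyne detection of those modes leaves a pure Gaussian state for each outcome, as do any homodyne or heterodyne measurements within the circuit. With feed-forward, each record of outcomes selects a fixed circuit \cite{kok}.

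As long as no run uses more than $M$ photon-counting measurements, the outgoing state is therefore a mixture of states of the form (\ref{F}). Its fidelity with $\psi$ is at most $\Phi_M(\psi)$.

The constructions, on the other hand, assume ideal detectors. A miscount by one photon in detector $j$ multiplies the integrand of Eq.~(\ref{cauchy}) by $t_j^{\pm1}\approx s_j$, which reverses the sign of half the saddles. The success probability is positive, but we give no lower bound on it. In view of this and of the size of $N$, the theorems describe the limits of heralding rather than a practical source.

\section{Conclusions}

A Gaussian circuit with $M$ photon counters has only quadratically many parameters, yet its Hermite polynomials come arbitrarily close to every state in a space of dimension $2^{M-1}$. Their recursion relations rule out dimensions much larger than $2^M$. This fixes the number of detectors for universal approximate state preparation to within one. For qubit registers we have also found how the logarithm of the photon count grows as detectors are removed, up to powers of the number of qubits. We leave open whether $\log_2D$ detectors already suffice.

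\end{document}
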